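# EXACT RATE OF CONVERGENCE AND EDGEWORTH EXPANSION FOR HOTELLING'S $T^2$ STATISTIC

Claude

*Autonomous unpublished manuscript*

We find the leading term of the error in the chi-squared approximation to Hotelling's statistic in $d\ge2$ dimensions, for every centered distribution in the generalized domain of attraction of the normal law. It gives the exact rate of convergence down to order $n^{-d/(d+1)+\varepsilon}$, and down to order $n^{-(d+1)/4+\varepsilon}$ if the data do not lie on a quadric. In the latter case, for $d\ge4$, the rate is determined with no remainder. It is $n^{-1}$ if and only if the fourth moment is finite, and the classical Edgeworth expansion then holds with error $o(n^{-1})$. No smoothness condition is needed, so the data may be discrete. An example shows that this expansion can fail in dimensions two and three.

**1. Introduction.** The statistic of Hotelling (1931) is the standard tool for inference about a multivariate mean. For nonnormal data its use rests on a chi-squared limit, and the circumstances in which that limit holds are now known. It suffices that the data be centered and in the generalized domain of attraction of the normal law; see Sepanski (1994) and Vu, Maller and Klass (1996). The converse was proved for symmetric distributions by Giné and Götze (2004), and for all full distributions by Wang and Zhou (2026).

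Less is known about the size of the error. Liu, Shao, Shi and Xu (2026) obtained the bound $O(n^{-(p-2)/2})$ under a moment of order $p\in(2,3]$. Formal calculation suggests that the error is usually of order $n^{-1}$, and the corresponding Edgeworth term was found by Kano (1995) and Fujikoshi (1997). The general theory of Bhattacharya and Ghosh (1978) justifies this term given eight moments and Cramér's condition for the data and their products. Hall (1987), Bhattacharya and Ghosh (1988) and Babu and Bai (1993) showed how moment assumptions in such expansions can be reduced. These arguments all use smoothness conditions which exclude discrete data.

Without smoothness the problem is delicate even when the covariance matrix is known. For the squared length of a standardized sum with four moments, Esseen (1945) proved the bound $O(n^{-d/(d+1)})$. The order $n^{-1}$ was reached by Bentkus and Götze (1997) for $d\ge9$, and by Götze and Zaitsev (2014) for $d\ge5$. Lattice distributions show that this order fails for $d\le4$, and that in no dimension does a smooth expansion always have error $o(n^{-1})$.

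Exact rates, that is, matching upper and lower bounds for each individual distribution, are available in one dimension. Hall (1982) developed the leading-term method for sums, and Hall and Wang (2004) applied it to Student's statistic, with a remainder $O(n^{-1/2})$ in the absence of smoothness.

Here we determine the exact rate for Hotelling's statistic. We also show that Studentizing weakens the lattice obstruction enough for the Edgeworth expansion to hold from dimension four onward, with four moments and no smoothness. The reason is geometric. The frequencies at which a lattice effect can occur must satisfy a nonlinear constraint, which makes them behave like a Sidon set, and so there are few of them.

**2. Main results.** Let $X,X_1,X_2,\ldots$ be independent and identically distributed in $\mathbb R^d$, where $d\ge2$ is fixed. With $\bar X$ the mean of $X_1,\ldots,X_n$, put

$$T^2=n\bar X^{T}\hat\Sigma^{-1}\bar X,\qquad \hat\Sigma=\frac1{n-1}\sum_{i\le n}(X_i-\bar X)(X_i-\bar X)^T,$$

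and take $T^2=\infty$ if $\hat\Sigma$ is singular. Let $Z$ be standard normal in $\mathbb R^d$, and let $G_j$ be the $\chi^2_j$ distribution function. Our basic assumption is that, for some matrices $B_n$,

$$(2.1)\qquad E(X)=0\quad\text{and}\quad B_n\sum_{i\le n}X_i\to Z\ \text{ in distribution}.$$

Let $\mathcal E=\{|B_nX|\le1\}$. By the normal convergence criterion, $nP(|B_nX|>\varepsilon)\to0$ for each $\varepsilon>0$, $nE(B_nX;\mathcal E)\to0$, and $\Sigma_n=nE(B_nXX^TB_n^T;\mathcal E)\to I$. For large $n$ define

$$A_n=\Sigma_n^{-1/2}B_n,\qquad Y=A_nX,\qquad \tilde Y=Y1_{\mathcal E},$$

so that $nE(\tilde Y\tilde Y^T)=I$. Put

$$\mu=nE(\tilde Y),\qquad \nu=nE(|\tilde Y|^2\tilde Y),\qquad \kappa_{jkl}=nE(\tilde Y^{(j)}\tilde Y^{(k)}\tilde Y^{(l)}),$$

and $|\kappa|^2=\sum\kappa_{jkl}^2$. The rate of convergence will be described by

$$(2.2)\qquad \delta_n=nE\min(1,|Y|^4)+|\mu|^2.$$

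If $X$ has identity covariance matrix and $B_n=n^{-1/2}I$, this has the order of

$$n^{-1}E\min(n^2,|X|^4)+n|E(X;|X|>n^{1/2})|^2.$$

The effect of one observation of normalized value $u$ is measured by

$$\ell(x,u)=P\{(Z+u)^T(I+uu^T)^{-1}(Z+u)\le x\}-G_d(x).$$

For a polynomial $\pi(z)=\sum c_jz^j$, write $\pi G=\sum c_jG_{d+2j}$. Define

$$\pi_0(z)=\tfrac12d(1-z)\{1-(d+2)z\},$$

$$\pi_n(z)=\tfrac16|\kappa|^2(1-3z+2z^3)-\tfrac12(1-z)|\mu-z\nu|^2,$$

$$(2.3)\qquad L_n(x)=nE\,\ell(x,Y)+\pi_nG(x)+n^{-1}\pi_0G(x).$$

We say that $X$ is *nonquadric* if no nonzero polynomial of degree at most two vanishes almost surely at $X$. For example, this holds if the support of $X$ contains a product of $d$ three-point sets. It is implied by *Cramér's condition*, which here means that

$$\limsup_{|t|+|M|\to\infty}|E\exp(it^TX+iX^TMX)|<1,$$

where $M$ ranges over symmetric matrices and $|M|$ is the Euclidean norm.

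THEOREM 2.1. *Assume* (2.1). *Then, for every $\gamma<d/(d+1)$,*

$$(2.4)\qquad \sup_{x\ge0}|P(T^2\le x)-G_d(x)-L_n(x)|=o(\delta_n)+O(n^{-\gamma}).$$

*If $X$ is nonquadric, then* (2.4) *holds for every $\gamma<(d+1)/4$. Under Cramér's condition the term $O(n^{-\gamma})$ may be omitted.*

The next result shows that the parts of $L_n$ never cancel. We write $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from zero and infinity for large $n$.

THEOREM 2.2. *Assume* (2.1). *Then $\delta_n\to0$ and*

$$(2.5)\qquad \sup_{x\ge0}|L_n(x)|\asymp\delta_n.$$

*If $E|X|^4=\infty$, then $n\delta_n\to\infty$. If $E|X|^4<\infty$ and, without loss of generality, $E(XX^T)=I$, then $\delta_n\asymp n^{-1}$ and $nL_n\to\pi G$ uniformly, where*

$$\pi(z)=\pi_0(z)-\tfrac14E|X|^4(1-z)^2+\tfrac16\beta_1(1-3z+2z^3)-\tfrac12\beta_2z^2(1-z),$$

*$\beta_1=\sum_{j,k,l}\{E(X^{(j)}X^{(k)}X^{(l)})\}^2$ and $\beta_2=|E(|X|^2X)|^2$.*

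Put $\Delta_n=\sup_x|P(T^2\le x)-G_d(x)|$. The two theorems show that

$$(2.6)\qquad \Delta_n+n^{-\gamma}\asymp\delta_n+n^{-\gamma}$$

for each $\gamma$ allowed in Theorem 2.1. For nonquadric data in dimension $d\ge4$ we may take $\gamma>1$, and the remainder then disappears.

COROLLARY 2.3. *Assume* (2.1). *Suppose either that $d\ge4$ and $X$ is nonquadric, or that Cramér's condition holds. Then $\Delta_n\asymp\delta_n$. Moreover:*

(i) *$\Delta_n=O(n^{-1})$ if and only if $E|X|^4<\infty$, and in that case, uniformly in $x$,*

$$(2.7)\qquad P(T^2\le x)=G_d(x)+n^{-1}\pi G(x)+o(n^{-1});$$

(ii) *for $0<a<1$, $\Delta_n=O(n^{-a})$ if and only if $P(|X|>t)=O(t^{-2-2a})$ as $t\to\infty$.*

*For $a<d/(d+1)$, part* (ii) *holds under* (2.1) *alone.*

Formula (2.7) is the expansion of Kano (1995) and Fujikoshi (1997). Our last theorem shows that the restriction $d\ge4$ cannot be dropped. It also shows that the exponent $(d+1)/4$ cannot be increased when $d=2$ or $3$. We do not claim that the exponent $d/(d+1)$ is optimal for distributions on a quadric.

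THEOREM 2.4. *Let $X$ have independent components. Let the first take the values $-2,0,2$ with probabilities $\frac18,\frac34,\frac18$, and let the others be standard normal. If the first $d+1$ derivatives of the functions $H_n$ are bounded on $[1,5]$, uniformly in $n$, then*

$$\liminf_{n\to\infty}n^{(d+1)/4}\sup_x|P(T^2\le x)-H_n(x)|>0.$$

**3. Proofs.**

3.1. *Proof of Theorem* 2.1. Throughout, $n$ is large, $\delta=\delta_n$, and $c,C$ are positive constants that do not depend on $n$. A constant $C$ appearing as an exponent depends only on $d$.

We have $|\tilde Y|\le2$, and $|Y|\ge\frac12$ off $\mathcal E$. Since $nE|\tilde Y|^2=d$, the Cauchy–Schwarz inequality gives

$$(3.1)\qquad nP(\mathcal E^c)+nE|\tilde Y|^4+n^{-1}\le C\delta,\qquad |\mu|+nE|\tilde Y|^3\le C\delta^{1/2}.$$

Also $\delta\le d\varepsilon^2+nP(|Y|>\varepsilon)+|\mu|^2$ for $\varepsilon<\frac12$, so $\delta\to0$.

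If $n/m\to a\in[1,2]$, then $A_m\sum_{i\le n}X_i\to a^{1/2}Z$ in distribution. By convergence of types [Billingsley (1966)], the singular values of $A_nA_m^{-1}$ tend to $a^{-1/2}$. Multiplying along the sequence $m,2m,4m,\ldots$, we see that for each $\varepsilon>0$ and $n\ge m\ge m_0(\varepsilon)$, every singular value $s$ of $A_nA_m^{-1}$ satisfies

$$(3.2)\qquad c(m/n)^{1/2+\varepsilon}\le s\le C(m/n)^{1/2-\varepsilon}.$$

In particular $B_n\to0$. Hence, for each fixed $t$, $nA_nE(XX^T;|X|\le t)A_n^T\le I$ when $n$ is large. This and (3.2) give

$$(3.3)\qquad \|A_n\|=O(n^{-1/2}),\qquad \|A_n^{-1}\|=n^{1/2+o(1)}.$$

For $s\in\mathbb R^d$ and positive definite $v$, put $Q(s,v)=s^Tv^{-1}s$ and $g_x(s,v)=P\{Q(Z+s,v)\le x\}$. Set $Q(s,v)=\infty$ if $v$ is singular. Write $\partial_j=\partial/\partial s_j$, and let $\nabla_W$ denote differentiation in $v$ in the direction $W$. With $\kappa_l$ the matrix $(\kappa_{jkl})_{j,k}$, define

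$$D_1=\sum_l\mu_l\partial_l,\qquad D_2=\sum_l\partial_l\nabla_{\kappa_l},\qquad D_3=\tfrac16\sum_{j,k,l}\kappa_{jkl}\partial_j\partial_k\partial_l,$$

$$D=D_1+D_2+D_3,\qquad \mathcal A=\tfrac12\sum_j\partial_j^2+\nabla_I.$$

For a bounded function $H$, $0<z<1$ and $y=1-z$, let

$$\mathcal TH(z)=\frac y{2z}\int_0^\infty e^{-yx/(2z)}H(x)\,dx.$$

This transform determines a continuous $H$, and satisfies $|\mathcal TH|\le\sup|H|$ and $\mathcal TG_j=z^{j/2}$.

Let $Y_i,\tilde Y_i$ be the versions of $Y,\tilde Y$ computed from $X_i$. Put

$$Q_n=Q\Big(\sum Y_i,\sum Y_iY_i^T\Big),\qquad S=\sum\tilde Y_i,\qquad V=\sum\tilde Y_i\tilde Y_i^T,$$

$$L_{n1}(x)=nE\{\ell(x,Y);\mathcal E^c\},\qquad L_{n2}(x)=nE\,\ell(x,\tilde Y)+\pi_nG(x).$$

We use three propositions, whose proofs are given in Sections 3.3–3.5.

PROPOSITION 3.1. (i) *$\mathcal Ag_x(0,I)=\mathcal A^2g_x(0,I)=0$ and $\frac12D^2g_x(0,I)=\pi_nG(x)$.*

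(ii) *The functions $\ell(\cdot,u)/\min(1,|u|^4)$, $u\ne0$, are uniformly bounded and equicontinuous on the compact interval $[0,\infty]$, and vanish at its ends. As $u\to0$ they converge uniformly to $-\frac14(1-z)^2G$.*

(iii) *At $z=\frac12$ we have $\mathcal T\ell(\cdot,u)\le-c\min(1,|u|^4)$.*

PROPOSITION 3.2. *Under* (2.1),

$$\sup_x|P(Q_n\le x)-P\{Q(S,V)\le x\}-L_{n1}(x)|=o(\delta).$$

PROPOSITION 3.3. *In each of the three cases of Theorem* 2.1, *the quantity*

$$\sup_x|P\{Q(S,V)\le x\}-G_d(x)-L_{n2}(x)|$$

*satisfies the bound asserted there.*

By the Sherman–Morrison formula, $T^2\le x$ if and only if $Q_n\le x_n$, where $x_n=nx/(n-1+x)$. Proposition 3.1(ii) and (3.1) show that replacing $x_n$ by $x$ changes $L_{n1}+L_{n2}$ by $o(\delta)$, uniformly in $x$. Furthermore, uniformly in $x$,

$$G_d(x_n)=G_d(x)+n^{-1}x(1-x)G_d'(x)+o(n^{-1}).$$

The identities $xG_j'=jG_{j+2}'=\frac12j(G_j-G_{j+2})$ give $x(1-x)G_d'=\pi_0G$. Theorem 2.1 now follows from Propositions 3.2 and 3.3.

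3.2. *Proofs of Theorem* 2.2 *and Corollary* 2.3. The bound $\sup|L_n|\le C\delta$ follows from (3.1) and Proposition 3.1(ii).

Suppose that $E|X|^4<\infty$ and $E(XX^T)=I$. Then $nA_n^TA_n\to I$. Dominated convergence gives $n|\kappa|^2\to\beta_1$ and $n|\nu|^2\to\beta_2$. Since $\mu=-nE(Y;\mathcal E^c)=O(n^{-1})$, it also gives $n\delta\to E|X|^4$. Together with Proposition 3.1(ii), this shows that $nL_n\to\pi G$ uniformly. At $z=1$ the polynomial $\pi(z)/(1-z)$ equals

$$-\tfrac12\{d(d+1)+\beta_1+\beta_2\}<0.$$

So $\pi G$ is not identically zero, and (2.5) holds.

Now suppose that $E|X|^4=\infty$. Assume that $n\delta$ is bounded along a subsequence. By (3.3) we may also assume that $n^{1/2}A_n\to A$ along it. The vectors $n^{1/2}\tilde Y$ then converge to $AX$, have identity second-moment matrix, and have bounded fourth moments. Hence $E(AXX^TA^T)=I$ and $E|AX|^4<\infty$. Thus $A$ is invertible and $E|X|^4<\infty$, a contradiction. Therefore $n\delta\to\infty$.

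Hahn and Klass (1980) proved that (2.1) implies

$$\lim_{t\to\infty}\sup_{|\theta|=1}\frac{t^2P(|\theta^TX|>t)}{E\min\{(\theta^TX)^2,t^2\}}=0.$$

Since $\delta^{1/2}/\|A_n\|\to\infty$, we may apply this to each component of $Y$ at any fixed multiple of the level $\delta^{1/2}$. As $nE\min(|Y|^2,1)=O(1)$, we obtain $nP(|Y|>\varepsilon\delta^{1/2})=o(\delta^{-1})$ for each $\varepsilon>0$. By Hölder's inequality,

$$nE|\tilde Y|^3\le d\varepsilon\delta^{1/2}+(nE|\tilde Y|^4)^{3/4}\{nP(|Y|>\varepsilon\delta^{1/2})\}^{1/4}.$$

It follows that $|\kappa|+|\nu|=o(\delta^{1/2})$. Proposition 3.1(iii) now yields

$$\mathcal TL_n(\tfrac12)\le-c\,nE\min(1,|Y|^4)-2^{-d/2-2}|\mu|^2+o(\delta).$$

This proves (2.5), and completes the proof of Theorem 2.2.

Only part (ii) of the corollary needs further argument. By (2.6), and its version without remainder under Cramér's condition, we must characterize the property $\delta=O(n^{-a})$. This property implies that

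$$P(|X|>\|A_n^{-1}\|)=O(n^{-1-a}).$$

By (3.3), $X$ then has finite variance. So $\|A_n^{-1}\|=O(n^{1/2})$, and the tail bound follows. Conversely, the tail bound implies finite variance, and integration by parts shows that $nE\min(1,|Y|^4)$ and $|\mu|$ are both $O(n^{-a})$.

3.3. *Proof of Proposition* 3.1. For all $t\ge0$ we have $Eg_x\{t^{1/2}Z,(1+t)I\}=G_d(x)$. Differentiating once and twice at $t=0$ gives the first two identities in (i).

A Gaussian integration shows that the transform of $x\mapsto g_x(s,I+W)$ is $z^{d/2}$ times

$$(3.4)\qquad \Big\{\frac{\det(I+W)}{\det(I+zW)}\Big\}^{1/2}\exp\{-\tfrac12ys^T(I+zW)^{-1}s\}.$$

To second order in $W$, the logarithm of (3.4) is

$$\tfrac12y\operatorname{tr}W-\tfrac14(1-z^2)\operatorname{tr}W^2-\tfrac12ys^T(I-zW+z^2W^2)s.$$

Applying the operators to (3.4) at $s=0$, $W=0$, and using $\operatorname{tr}\kappa_l=\nu_l$, we obtain

$$\begin{aligned}
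D_1^2&:\ -y|\mu|^2,\\
D_1(D_2+D_3)&:\ yz\,\mu^T\nu,\\
D_2^2&:\ \{\tfrac12y(1-z^2)-yz^2\}|\kappa|^2+(y^2z-yz^2-\tfrac14y^3)|\nu|^2,\\
D_2D_3&:\ -\tfrac12y^2z|\kappa|^2+(\tfrac14y^3-\tfrac12y^2z)|\nu|^2,\\
D_3^2&:\ -y^3(\tfrac16|\kappa|^2+\tfrac14|\nu|^2).
\end{aligned}$$

The resulting value for $\frac12D^2$ is $\pi_n(z)$. This proves (i).

With $\phi$ the density of $Z$,

$$g_x(s,v)=\int_{|t|^2\le x}(\det v)^{1/2}\phi(v^{1/2}t-s)\,dt.$$

So, as $(s,v)$ ranges over a compact set, each derivative in $(s,v)$ is bounded and equicontinuous in $x\in[0,\infty]$. The function $\ell(x,u)=g_x(u,I+uu^T)-g_x(0,I)$ is rotation invariant in $u$, and its Laplacian at $u=0$ is $2\mathcal Ag_x(0,I)=0$. Its Taylor expansion therefore starts with a multiple of $|u|^4$. This proves (ii) for $|u|\le1$, apart from the value of the limit.

For $|u|>1$, note that $G_d+\ell(\cdot,u)$ is the distribution function of

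$$\sum_{j\ge2}Z_j^2+\frac{(Z_1+|u|)^2}{1+|u|^2}.$$

The first term has a fixed continuous distribution. The second is independent of it and has mean 1. Equicontinuity on $[0,\infty]$ follows.

Finally, put $\tau=y|u|^2/(1+|u|^2)$. By (3.4),

$$\mathcal T\ell(\cdot,u)=z^{d/2}\Big[\exp\Big\{-\tfrac12\sum_{j\ge2}(1-j^{-1})\tau^j\Big\}-1\Big].$$

This identifies the limit in (ii), and proves (iii).

3.4. *Proof of Proposition* 3.2. We isolate a single extreme observation, as in Hall and Wang (2004). Let $S',V'$ be the sums $S,V$ with their last terms removed. Two or more observations are truncated with probability $O(\delta^2)$. So, up to $O(\delta^2)$, the difference of probabilities in the proposition equals $nE\{\ell_n(x,Y);\mathcal E^c\}$, where

$$\ell_n(x,u)=P\{Q(S'+u,V'+uu^T)\le x\}-P\{Q(S',V')\le x\}.$$

By (3.1), it suffices to show that $\ell_n\to\ell$ uniformly in $(x,u)$.

We have $S'\to Z$ in distribution and $E|V'-I|^2=O(\delta)$. If $|V'-I|\le\varepsilon$, then $V'+uu^T$ lies between $(1\pm\varepsilon)(I+uu^T)$ for every $u$. The sets $\{s:Q(s+u,I+uu^T)\le x\}$ are convex, and weak convergence to $Z$ is uniform over convex sets [Ranga Rao (1962)]. Hence the first probability in $\ell_n$ lies between the quantities

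$$g_{(1\pm\varepsilon)x}(u,I+uu^T)+o(1),$$

uniformly in $(x,u)$. The second probability is the case $u=0$. Let $\varepsilon\to0$ and use Proposition 3.1(ii).

3.5. *Proof of Proposition* 3.3. We first expand the characteristic function $\psi^n$ of $(S,V)$, where

$$\psi=\psi(\xi,M)=E\exp(i\xi^T\tilde Y+i\tilde Y^TM\tilde Y).$$

Put $R=1+|\xi|+|M|$, $a=-\frac12|\xi|^2+i\operatorname{tr}M$ and

$$b=i\mu^T\xi-\sum_l\xi_l\operatorname{tr}(M\kappa_l)-\tfrac i6\sum\kappa_{jkl}\xi_j\xi_k\xi_l.$$

Taylor expansion in $\tilde Y$, together with (3.1), gives

$$n(\psi-1)=a+b+O(\delta R^4),\qquad b=O(\delta^{1/2}R^3).$$

Define $\Omega=e^a\{1+n(\psi-1)-a+\frac12b^2-a^2/(2n)\}$. Then, for all $(\xi,M)$,

$$(3.5)\qquad |\psi^n-\Omega|\le C\delta^{3/2}R^9,\qquad |\Omega|\le CR^6e^{-|\xi|^2/2}.$$

The second bound is immediate. If $\delta R^6\le1$, the first follows on exponentiating

$$n\log\psi=n(\psi-1)-a^2/(2n)+O(\delta^{3/2}R^6).$$

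If $\delta R^6>1$, it follows from $|\psi^n|+|\Omega|\le C\delta R^6$.

For a smooth function $f(s,v)$, put $g(s,v)=Ef(s+Z,v)$ and

$$\begin{aligned}\mathcal Lf={}&g(0,I)+nE\{g(\tilde Y,I+\tilde Y\tilde Y^T)-g(0,I)\}\\&+\{\tfrac12D^2-\mathcal A-(2n)^{-1}\mathcal A^2\}g(0,I).\end{aligned}$$

When $f=\exp\{i\xi^Ts+i\operatorname{tr}(Mv)\}$, we have $\mathcal Lf=\Omega$.

Let $w$ be a smooth function from symmetric matrices to $[0,1]$. Choose it to equal 1 when all eigenvalues lie in $[\frac12,6]$, and to vanish unless they all lie in $[\frac14,7]$. Then $\mathcal Lw=1$. So (3.5), with $\xi=0$, gives

$$(3.6)\qquad Ew(V)=1+O(\delta^{3/2}).$$

Next we smooth the indicator of a ball. Fix a small $\eta>0$, and put

$$N=n^{1/2},\qquad \lambda=n^\eta,\qquad \Lambda=\delta^{-\eta}.$$

In the general case take $h=\varepsilon_n=n^{-d/(d+1)}$. In the nonquadric case take $h=(n\lambda)^{-1}$ and $\varepsilon_n=n^{-(d+1)/4}$. Under Cramér's condition take $h=(n\lambda)^{-1}$ and $\varepsilon_n=n^{-2}$. In the last two cases $h=o(\delta)$. All estimates below are uniform in $r\in[h,\Lambda^{1/4}]$. By (3.1), such $r$ satisfy $r\le\lambda$.

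Let $\rho$ be a smooth, radially nonincreasing probability density supported in the unit ball. Let $\Psi_r$ be the convolution of $h^{-d}\rho(\cdot/h)$ with the indicator of the centered ball of radius $r$, and put $f_r(s,v)=w(v)\Psi_r(v^{-1/2}s)$. Being radially nonincreasing, $\Psi_r$ is a mixture of indicators of balls with radii in $[r-h,r+h]$. Proposition 3.1 therefore gives

$$(3.7)\qquad \mathcal Lf_r=G_d(r^2)+L_{n2}(r^2)+O(h)+o(\delta).$$

We shall prove that

$$(3.8)\qquad Ef_r(S,V)-\mathcal Lf_r=o(\delta)+O(\lambda^C\varepsilon_n).$$

This suffices. Indeed,

$$f_{r-h}\le1\{Q\le r^2\}\le f_{r+h}+1-w,$$

and $\eta$ is arbitrarily small. So (3.6)–(3.8) give the proposition for $2h\le x^{1/2}\le\Lambda^{1/4}-h$. Outside this range, and at its ends, $L_{n2}=o(\delta)$ and $\min(G_d,1-G_d)=O(h)+o(\delta)$. The remaining $x$ are therefore covered by monotonicity.

Write $F_\xi(v)=w(v)(\det v)^{1/2}\hat\Psi_r(v^{1/2}\xi)$, where the hat denotes the Fourier transform. Fourier inversion, first in $s$ and then in $v$, gives

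$$f_r(s,v)=(2\pi)^{-d}\int e^{i\xi^Ts}F_\xi(v)\,d\xi,\qquad F_\xi(v)=\int e^{i\operatorname{tr}(Mv)}\check F_\xi(M)\,dM.$$

Integration by parts shows that, for each $k$,

$$(3.9)\qquad |\check F_\xi(M)|\le C_k(1+r)^d\Big\{\frac{(1+r)(1+|\xi|)}{1+|M|}\Big\}^k.$$

The left side of (3.8) equals $(2\pi)^{-d}\int(J-J_0)\,d\xi$, where

$$J(\xi)=E\{e^{i\xi^TS}F_\xi(V)\}=\int\check F_\xi\psi^n\,dM,\qquad J_0(\xi)=\int\check F_\xi\Omega\,dM.$$

If $\eta$ is small, then (3.5) and (3.9) imply that

$$(3.10)\qquad \int_{|\xi|\le\Lambda}|J-J_0|\,d\xi+\int_{|\xi|>\Lambda}|J_0|\,d\xi\le C\delta^{3/2}\Lambda^C=o(\delta).$$

Now suppose that $\Lambda\le|\xi|\le n^{1/4}$ and $|M|\le|\xi|^{3/2}$. Put $m=\lfloor n/|\xi|^3\rfloor$, $Y^*=A_mX$ and $\mathcal E^*=\{|B_mX|\le1\}$. By (3.2) with $\varepsilon=\frac1{12}$, the singular values of $A_nA_m^{-1}$ lie between $c|\xi|^{-7/4}$ and $C|\xi|^{-5/4}$. Hence $\mathcal E^*\subset\mathcal E$, and on $\mathcal E^*$ the phase $\varphi=\xi^TY+Y^TMY$ satisfies $|\varphi|\le1$. Symmetrizing, and using $1-\cos t\ge t^2/3$ for $|t|\le2$, we obtain

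$$1-|\psi|^2\ge\tfrac23P(\mathcal E^*)^2\operatorname{var}(\varphi\mid\mathcal E^*).$$

Since $m\operatorname{cov}(Y^*\mid\mathcal E^*)\to I$, the conditional standard deviation of $\xi^TY$ is at least $c|\xi|^{-3/4}m^{-1/2}$. On $\mathcal E^*$ we have $|Y^TMY|\le C|\xi|^{-1}|Y^*|$, so that of $Y^TMY$ is at most $C|\xi|^{-1}m^{-1/2}$. Consequently

$$|\psi|^n\le\exp(-c|\xi|^{3/2}).$$

For $|M|>|\xi|^{3/2}$ we use (3.9), noting that $r\le|\xi|^{1/4}$. It follows that $J(\xi)=O(|\xi|^{-k})$ in this range of $\xi$, for every $k$. Thus

$$(3.11)\qquad \int_{\Lambda\le|\xi|\le n^{1/4}}|J|\,d\xi=O(\delta^2).$$

Result (3.8) follows from (3.10), (3.11) and the next proposition.

PROPOSITION 3.4. *If $\eta$ is sufficiently small, then*

$$\int_{|\xi|>n^{1/4}}|J(\xi)|\,d\xi=O(\lambda^C\varepsilon_n).$$

3.6. *Proof of Proposition* 3.4. Put $\Gamma(\zeta)=\zeta\zeta^T/|\zeta|$, with $\Gamma(0)=0$. This map is Lipschitz and positively homogeneous of degree one. The gain from Studentizing comes from the following lemma, a continuous form of the counting argument for Sidon sets.

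LEMMA 3.5. *Let $\sigma>0$, and let $\mathcal U$ be an open subset of $\{\frac12\le|\zeta|\le4\}$. Suppose that*

$$|\Gamma(\zeta_1)+\Gamma(\zeta_2)-\Gamma(\zeta_3)-\Gamma(\zeta_4)|\le\sigma$$

*whenever $\zeta_1,\ldots,\zeta_4\in\mathcal U$ and $\zeta_1+\zeta_2=\zeta_3+\zeta_4$. Then*

$$\operatorname{vol}\mathcal U\le C\sigma^{(d-1)/2}\log(2+\sigma^{-1}).$$

PROOF. We may assume that $\sigma<1$. For a pair $\zeta_j=a_j\theta_j$ in $\mathcal U$, where $a_j=|\zeta_j|$, put

$$s=\zeta_1+\zeta_2,\qquad \Theta=\Gamma(\zeta_1)+\Gamma(\zeta_2),\qquad a=a_1+a_2,$$

$t=a_1/a$ and $e=(a_1a_2/a)^{1/2}(\theta_1-\theta_2)$. Direct calculation gives

$$(3.12)\qquad a=\operatorname{tr}\Theta,\qquad ee^T=\Theta-a^{-1}ss^T,\qquad \zeta_1=ts+\{at(1-t)\}^{1/2}e.$$

Let $\alpha$ range over the numbers $2^j\sigma^{1/2}<4$, $j\ge0$. Let $\mathcal P_\alpha$ be the set of pairs with $\alpha/2<|\theta_1-\theta_2|\le\alpha$, the lower restriction being omitted when $j=0$.

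Consider two pairs in $\mathcal P_\alpha$ with the same sum $s$, and mark the second by primes. By hypothesis and (3.12), $|a-a'|\le C\sigma$ and

$$|e-e'|\,|e+e'|\le2^{1/2}|ee^T-e'e'^T|\le C\sigma.$$

If $j\ge1$, one factor on the left is at least $|e|\ge c\alpha$. If $j=0$, then $\sigma^{1/2}=\sigma/\alpha$. In both cases $e=\pm e'+O(\sigma/\alpha)$. So $\zeta_1$ lies within $C\sigma/\alpha$ of the curve

$$\{ts\pm(a't(1-t))^{1/2}e':0\le t\le1\},$$

which has bounded length. Thus, for given $s$, the possible values of $\zeta_1$ fill a volume of at most $C(\sigma/\alpha)^{d-1}$.

Cover the unit sphere by caps $\mathcal C$ of radius $\alpha$ whose doubles have bounded overlap. Let $\mathcal U_{\mathcal C}$ be the part of $\mathcal U$ with direction in the double of $\mathcal C$. For pairs in $\mathcal P_\alpha$ with $\theta_1\in\mathcal C$, the sum $s$ lies in a tube of volume $C\alpha^{d-1}$. By Fubini's theorem these pairs have $2d$-dimensional volume at most $C\sigma^{d-1}$.

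Their volume is also at most $(\operatorname{vol}\mathcal U_{\mathcal C})^2$. Taking the geometric mean bounds it by $C\sigma^{(d-1)/2}\operatorname{vol}\mathcal U_{\mathcal C}$. Summing over $\mathcal C$ and $\alpha$, we obtain

$$(\operatorname{vol}\mathcal U)^2\le C\sigma^{(d-1)/2}\log(2+\sigma^{-1})\operatorname{vol}\mathcal U.\qquad\square$$

We return to the proposition. Call a quantity *negligible* if it is $O(n^{-k})$ for every $k$. The standard expansion of Bessel functions gives

$$(3.13)\qquad \hat\Psi_r(t)=r^d\hat\rho(ht)\sum_\pm j_\pm(r|t|)e^{\pm ir|t|},$$

where $|j_\pm^{(k)}(u)|\le C_k(1+u)^{-(d+1)/2-k}$ for $u\ge0$. As $\hat\rho$ decreases rapidly, the region $|\xi|>\lambda/h$ makes a negligible contribution. We therefore assume that $n^{1/4}<|\xi|\le\lambda/h$. This region has volume $O(n^C)$, so negligible pointwise errors may be ignored. By (3.13),

$$(3.14)\qquad |F_\xi(v)|\le Cr^{(d-1)/2}|\xi|^{-(d+1)/2}.$$

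*Conditioning.* Fix a ball $\mathcal K$ with $P(X\in\mathcal K)\ge\frac34$, and let $X^\circ$ have the distribution of $X$ given $X\in\mathcal K$. For $\omega=(t,M)$ put

$$p_0(\omega)=\{1-|E\exp(it^TX^\circ+iX^{\circ T}MX^\circ)|^2\}^{1/2}.$$

This is $2^{-1/2}$ times the $L^2$ norm of $1-e^{i\varphi}$, where $\varphi$ is the symmetrized phase. Hence $p_0$ is even and subadditive, and $p_0(\omega)\le C|\omega|$.

Take $\mathcal K$ large. Then $X^\circ$ has nonsingular covariance matrix, so $p_0(t,0)\ge c|t|$ for small $t$. If $X$ is nonquadric, then so is $X^\circ$, and $p_0(\omega)\ge c|\omega|$ for all small $\omega$. If $X$ satisfies Cramér's condition, then so does $X^\circ$, and $p_0(\omega)\ge c\min(1,|\omega|)$ for all $\omega$.

Let $\mathcal F$ be generated by the set of indices $i$ with $X_i\notin\mathcal K$, together with the values of those $X_i$. Given $\mathcal F$, the other observations are independent copies of $X^\circ$. Outside an event of negligible probability there are at least $n/2$ of them. It suffices to bound the integral of $|J^*|$, uniformly over such conditionings, where

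$$J^*(\xi)=E\{e^{i\xi^TS}F_\xi(V)\mid\mathcal F\}.$$

Let $\bar V=E(V\mid\mathcal F)$ and $U=N(V-\bar V)/\lambda$. By (3.3) and Hoeffding's inequality, $P(|U|>1\mid\mathcal F)$ is negligible. So we may insert in $J^*$ a smooth factor $\chi(U)$, equal to 1 for $|U|\le1$ and to 0 for $|U|\ge2$. Because of the factor $w$, we may also assume that $\frac18I\le\bar V\le8I$.

Put

$$H=N\bar V^{-1/2}A_n,\qquad p(t,M)=p_0(H^Tt,H^TMH).$$

By (3.3), $\|H\|\le C$ and $\|H^{-1}\|=n^{o(1)}$. Therefore $p(\omega)\le C|\omega|$ and, for some constant $c_0>0$,

$$(3.15)\qquad p(\omega)\ge|\omega|/\lambda\quad\text{if }|\omega|\le c_0.$$

Inequality (3.15) holds for $\omega=(t,0)$ in general, and for all such $\omega$ in the nonquadric case.

*Location of the relevant frequencies.* Let $q(v)=(\xi^Tv\xi)^{1/2}$ and $\zeta=\bar V^{1/2}\xi/N$, so that $q(\bar V)=N|\zeta|$. By (3.13),

$$F_\xi(v)=\sum_\pm a_\pm(v)e^{\pm irq(v)},$$

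where $a_\pm$ and each of its derivatives are $O(\lambda^d)$. Write

$$rq(V)=rq(\bar V)+\frac{r\,\xi^T(V-\bar V)\xi}{2q(\bar V)}+q_2(U).$$

Since $r\le\lambda$ and $|\xi|\le n\lambda^2$, each derivative of $q_2$ on $\{|U|\le2\}$ is $O(r|\xi|\lambda^2/n)=O(\lambda^5)$. So the function

$$\chi(U)\,a_\pm(\bar V+\lambda U/N)\,e^{\pm iq_2(U)}$$

has $k$th derivatives of order $O(\lambda^{d+5k})$. Its Fourier transform is $O(\lambda^d)$, and the integral of its modulus outside the ball of radius $\lambda^6$ is negligible.

Thus, apart from a negligible error, $J^*(\xi)$ is a superposition, with total weight $O(\lambda^C)$, of values of the conditional characteristic function of $(S,V)$ at points

$$\Big(\xi,\ \pm\frac{r\,\xi\xi^T}{2q(\bar V)}+M'\Big),\qquad |M'|\le N\lambda^5.$$

Put $\vartheta=\pm r/(2N)$. Each such value has modulus at most $\exp\{-np(\omega)^2/4\}$, where

$$\omega=(\zeta,\vartheta\Gamma(\zeta))+O(\lambda^5/N).$$

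Consequently $J^*(\xi)$ is negligible unless, for one of the two signs, $\zeta$ belongs to

$$\mathcal R=\{\zeta:p(\zeta,\vartheta\Gamma(\zeta))\le\lambda^6/N\}.$$

Fix the sign, and let $\mathcal R_K=\mathcal R\cap\{K\le|\zeta|\le2K\}$. By (3.14), the contribution of $\mathcal R_K$ to $\int|J^*|\,d\xi$ is at most

$$(3.16)\qquad C(Nr)^{(d-1)/2}K^{-(d+1)/2}\operatorname{vol}\mathcal R_K.$$

*The general case.* We adapt the separation argument of Esseen (1945). If $\zeta,\zeta'\in\mathcal R$ and $|\zeta-\zeta'|\le c_0$, then subadditivity gives

$$p(\zeta-\zeta',0)\le2\lambda^6/N+C|\vartheta|\le3\lambda^6/N.$$

By (3.15), $|\zeta-\zeta'|\le3\lambda^7/N$. This has two consequences.

First, $0\in\mathcal R$, while our frequencies satisfy $|\zeta|\ge cN^{-1/2}$. So, for small $\eta$, only $|\zeta|>c_0$ contributes. We need consider only $O(\log n)$ dyadic values of $K$, with

$$c_0\le K\le C\lambda/(hN).$$

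Second, let $\mathcal S\subset\mathcal R_K$, and let $\mathcal S^+$ be its open $c_0/16$-neighborhood. By considering a maximal $c_0$-separated subset of $\mathcal S$, we see that

$$(3.17)\qquad \operatorname{vol}\mathcal S\le C(\lambda^7/N)^d\operatorname{vol}\mathcal S^+.$$

In particular $\operatorname{vol}\mathcal R_K\le\lambda^CN^{-d}K^d$, and (3.16) is at most $\lambda^CN^{-(d+1)/2}K^{(d-1)/2}$. When $h=n^{-d/(d+1)}$ we have $K\le C\lambda N^{(d-1)/(d+1)}$. The bound is then $\lambda^Cn^{-d/(d+1)}$, as required.

*Cramér's condition.* In this case $p(\omega)\ge\lambda^{-1}\min(1,|\omega|)$ for all $\omega$. So $\mathcal R_K$ is empty for $K\ge c_0$, and the whole integral is negligible.

*The nonquadric case.* Here $K\le C\lambda^2N$, so $|\vartheta|K\le C\lambda^3$. Divide $\mathcal R_K$ into $O(\lambda^{4d})$ measurable pieces of diameter at most $K\lambda^{-4}$, and let $\mathcal S$ be one of them.

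Suppose that $\zeta_1,\ldots,\zeta_4\in\mathcal S^+$ and $\zeta_1+\zeta_2=\zeta_3+\zeta_4$. Choose $\zeta_j'\in\mathcal S$ within $c_0/16$ of $\zeta_j$, and put

$$\omega_j=(\zeta_j',\vartheta\Gamma(\zeta_j')),\qquad \omega=\omega_1+\omega_2-\omega_3-\omega_4.$$

Then $p(\omega)\le4\lambda^6/N$ and

$$|\omega|\le c_0/4+C|\vartheta|K\lambda^{-4}\le c_0.$$

By (3.15), $|\omega|\le4\lambda^7/N$. Taking the matrix component, and using the Lipschitz property of $\Gamma$, we obtain

$$|\Gamma(\zeta_1)+\Gamma(\zeta_2)-\Gamma(\zeta_3)-\Gamma(\zeta_4)|\le8\lambda^7/r+C\le9\lambda^7/r.$$

Lemma 3.5 therefore applies to $\mathcal U=K^{-1}\mathcal S^+$, with $\sigma=9\lambda^7/(rK)\ge c/N$. Using (3.17) and summing over the pieces, we find that

$$\operatorname{vol}\mathcal R_K\le\lambda^CN^{-d}K^{(d+1)/2}r^{-(d-1)/2}.$$

So (3.16) is at most $\lambda^CN^{-(d+1)/2}=\lambda^Cn^{-(d+1)/4}$. Summation over $K$ completes the proof.

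3.7. *Proof of Theorem* 2.4. The map $x\mapsto(n-1)x/(n-x)$ takes $Q_n$ to $T^2$. For large $n$ it sends $[1,4]$ into $[1,5]$, with bounded derivatives. So it suffices to prove the assertion for $Q_n$, with $H_n$ having bounded derivatives on $[1,4]$.

Put $k=(d-1)/2$ and

$$U=\Big|\sum X_i^{(1)}\Big|\Big/\Big\{\sum(X_i^{(1)})^2\Big\}^{1/2}.$$

We ignore the exponentially unlikely event that the denominator vanishes. The variable $Q_n$ is the squared length of the projection of $(1,\ldots,1)^T$ on the column space of the data matrix. By rotation invariance of the normal columns,

$$Q_n=U^2+(n-U^2)B,$$

where $B$ is independent of $U$ and has the beta distribution with parameters $k$ and $(n-d)/2$. Given $U=u\le2$, the density of $Q_n-u^2$ is $t^{k-1}c_n(u,t)$. Here $c_n(u,t)$ converges to $c_ke^{-t/2}$, with all $t$-derivatives and uniformly on compact sets, for a constant $c_k>0$.

Let $\chi\ge0$ be a nonzero smooth function with compact support in $(1,2)$. Put $\omega=2\pi n^{1/2}$ and $f(x)=\chi(x^{1/2})\exp(i\omega x^{1/2})$. We use the endpoint formula

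$$\int_0^\infty t^{k-1}\varphi(t)e^{i\omega t}\,dt=c_k'\omega^{-k}\varphi(0)+O(\omega^{-k-1}),\qquad c_k'\ne0,$$

which holds uniformly over smooth $\varphi$ with a common compact support and uniformly bounded derivatives [Erdélyi (1956)]. Conditioning on $U$ and substituting $Q_n^{1/2}=U+t$, we obtain

$$\omega^kEf(Q_n)=c_k''E\{U^k\chi(U)e^{i\omega U}\}+o(1),\qquad c_k''\ne0.$$

Let $Z_n=n^{-1/2}\sum X_i^{(1)}$ and $W_n=n^{-1/2}\sum\{(X_i^{(1)})^2-1\}$. These converge jointly to independent centered normal variables $Z_0$ and $W_0$, with variances 1 and 3. Since $\sum X_i^{(1)}$ is an integer,

$$e^{i\omega U}=\exp(-i\pi|Z_n|W_n)+o_P(1).$$

Therefore

$$E\{U^k\chi(U)e^{i\omega U}\}\to E\{|Z_0|^k\chi(|Z_0|)\exp(-\tfrac32\pi^2Z_0^2)\}>0.$$

On the other hand, $d$ integrations by parts give $\int f\,dH_n=O(\omega^{-d})$. Since $\int|f'|\le C\omega$, it follows that

$$c\,\omega^{-k}\le\Big|Ef(Q_n)-\int f\,dH_n\Big|\le C\omega\sup_{1\le x\le4}|P(Q_n\le x)-H_n(x)|.$$

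As $\omega^{-k-1}\asymp n^{-(d+1)/4}$, the theorem is proved.
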